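\documentclass[a4paper,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{hyp}{Hypotheses}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of well-posedness for non-autonomous differential inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give an elementary proof of Trostorff's well-posedness theorem for inclusions $(u,f)\in\overline{\partial_{t}\cM+\cN+\cA}$, with the original hypotheses and the original constant. Approximate solutions are fixed points of a contraction built from two resolvents, and their defect is estimated explicitly. The only result needed from monotone operator theory is Minty's theorem.\medskip

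\noindent\textbf{Keywords:} evolutionary inclusions, maximal monotonicity, resolvents, contraction mapping theorem\medskip

\noindent\textbf{2020 MSC:} 34G25, 47H05, 47J35

\section{Introduction}

Picard \cite{Picard} solved a large class of linear autonomous problems by realising the time derivative $\partial_{t}$ as an invertible operator on an exponentially weighted $L_{2}$-space. His approach was carried over to autonomous inclusions in \cite{T12,T13} (see also \cite[Chapter 17]{STW}), to non-autonomous linear equations in \cite{PTWW,Waurick}, and to inclusions with certain time-dependent coefficients in \cite{TW}. Trostorff \cite{T20} then treated the general problem
\begin{equation}
(u,f)\in\overline{\partial_{t}\cM+\cN+\cA}.\label{eq:prob}
\end{equation}
Here $\cM$ and $\cN$ are bounded operators in space-time, the commutator $\cM'$ of $\partial_{t}$ and $\cM$ is bounded, and $\cA$ is a maximal monotone relation which is invariant under translations. His main theorem \cite[Theorem 3.1]{T20} says that \eqref{eq:prob} is well-posed if $\partial_{t}\cM+\cN$ is strictly positive definite on test functions.

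The only proof of this theorem that we are aware of is the original one. It treats the case $\cA=0$ by a commutator computation with mollifiers, for the operator and for its adjoint. It then replaces $\cA$ by its Yosida approximation $\cA_{\lambda}$ in an auxiliary problem. Most of the work goes into showing that the resulting solutions are differentiable in time. To this end, the linear part and the nonlinear mapping $\partial_{t}\cA_{\lambda}\partial_{t}^{-1}$ are realised in a Sobolev space of negative order, and two fixed point iterations are combined with a continuation argument in a parameter. The limit $\lambda\to0$ is taken with the criterion of Brezis, Crandall and Pazy \cite{BCP}.

We show that these steps can be avoided. The linear part of the auxiliary problem is $T=\cM\partial_{t}+\delta$ for a suitable number $\delta$. For a right-hand side $f$ in the temporal Sobolev space $H^{1}$ and $0<\lambda<1$ we consider
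\begin{equation}
u\mapsto(1+\lambda\cA)^{-1}\left((1-\lambda)(1+\lambda T)^{-1}u+\lambda f\right).\label{eq:map}
\end{equation}
This mapping is a strict contraction in the $L_{2}$-norm. It preserves the $H^{1}$-ball of radius $|f|_{H^{1}}$, because both resolvents do. So its fixed point is differentiable by construction. Moreover, the fixed point solves the unregularised auxiliary problem with a right-hand side at distance $O(\sqrt{\lambda})$ from $f$. Since \eqref{eq:prob} involves a closure, this suffices. The case $\cA=0$ also becomes shorter: it follows from the identity $\partial_{t}T\partial_{t}^{-1}=\partial_{t}\cM+\delta$, without mollifiers.

Several ingredients come from earlier work. The auxiliary problem and the return from it by a bounded perturbation are taken from \cite{TW,T20}, and translation invariance is exploited through difference quotients as in \cite{T12,T13,T20}. Products of resolvents are classical, see e.g.\ \cite{Passty}. The fixed point equation for \eqref{eq:map} is a variant of the approximate equation of \cite{BCP}, with the linear part regularised instead of $\cA$. Resolvent estimates on a smaller space underlie the linear ``hyperbolic'' theories of Kato \cite{Kato70} and of Da Prato and Grisvard \cite{DPG}, and contracting a ball of a strong norm in a weak norm is familiar from Kato's quasilinear theory \cite{Kato75}. The test vector in Proposition~\ref{prop:linear} is modelled on the proof of Nelson's commutator theorem by Faris and Lavine \cite{FL}. Our contribution is to combine these devices into a short proof. No result of the works just mentioned is assumed.

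Section 2 fixes the setting and proves two standard facts. Section 3 contains the theorem and its proof.

\section{Preliminaries}

We fix a real or complex Hilbert space $H$ and a number $\rho>0$.

\begin{defn*}
Let $X\coloneqq L_{2,\rho}(\R;H)$ be the $L_{2}$-space of $H$-valued functions for the measure $\e^{-2\rho t}\,\mathrm{d}t$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The \emph{time derivative} $\partial\coloneqq\partial_{t,\rho}$ is the closure in $X$ of $\varphi\mapsto\varphi'$ on $C_{c}^{\infty}(\R;H)$. We put
\[
V\coloneqq H_{\rho}^{1}(\R;H)\coloneqq\dom(\partial),\qquad|v|_{1}\coloneqq|\partial v|\quad(v\in V).
\]
For $h>0$ we write $\tau_{h}u\coloneqq u(\cdot+h)$ and $D_{h}\coloneqq\frac{1}{h}(\tau_{h}-1)\in L(X)$.
\end{defn*}

The unitary mapping $u\mapsto\e^{-\rho\,\cdot}u$ from $X$ onto $L_{2}(\R;H)$ transforms $\tau_{h}$ into $\e^{\rho h}\tau_{h}$ and $\partial$ into $\rho+\frac{\mathrm{d}}{\mathrm{d}t}$, where $\frac{\mathrm{d}}{\mathrm{d}t}$ is the skew-selfadjoint generator of the translation group. Hence $\partial$ and $\partial^{\ast}=2\rho-\partial$ both map $V$ bijectively onto $X$, and for $v\in V$ we have $\rho|v|\leq|v|_{1}$ and
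\begin{equation}
D_{h}v\to\partial v,\qquad D_{h}^{\ast}v\to\partial^{\ast}v\qquad(h\to0+).\label{eq:quotients}
\end{equation}
As $\partial=\partial^{\ast\ast}$, the ball of radius $r\geq0$ in $V$ can be written as
\begin{equation}
K_{r}\coloneqq\{u\in V\,;\,|u|_{1}\leq r\}=\{u\in X\,;\,\forall v\in V:\,|\langle u,\partial^{\ast}v\rangle|\leq r|v|\}.\label{eq:ball}
\end{equation}
In particular, $K_{r}$ is closed in $X$.

We call a mapping \emph{non-expansive} if it is Lipschitz-continuous with constant $1$ in the norm of $X$.

\begin{lem}\label{lem:translation}
Let $J:X\to X$ be non-expansive with $J\circ\tau_{h}=\tau_{h}\circ J$ for all $h>0$. Then $J(u)\in V$ and $|J(u)|_{1}\leq|u|_{1}$ for each $u\in V$.
\end{lem}

\begin{proof}
We have $|D_{h}J(u)|=\frac{1}{h}|J(\tau_{h}u)-J(u)|\leq|D_{h}u|$. Thus, by \eqref{eq:quotients},
\[
|\langle J(u),\partial^{\ast}v\rangle|=\lim_{h\to0+}|\langle D_{h}J(u),v\rangle|\leq|u|_{1}|v|\quad(v\in V),
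\]
and \eqref{eq:ball} gives the claim.
\end{proof}

Operators are identified with their graphs, and sums and products carry their natural domains. Closures of relations are taken in $X\times X$.

\begin{defn*}
A relation $B\subseteq X\times X$ is \emph{monotone} if $\Re\langle u-x,v-y\rangle\geq0$ for all $(u,v),(x,y)\in B$. It is \emph{maximal monotone} if in addition it has no proper monotone extension, and \emph{$c$-maximal monotone} if $B-c$ is maximal monotone.
\end{defn*}

Sums and closures of monotone relations are monotone. If $B$ is monotone and $\lambda>0$, then $(1+\lambda B)^{-1}$ is a non-expansive mapping on $\ran(1+\lambda B)$, by the Cauchy--Schwarz inequality.

\begin{thm}[{Minty, \cite{Minty}, see also \cite[Proposition 2.2]{Brezis}}]\label{thm:Minty}
A monotone relation $B\subseteq X\times X$ is maximal monotone if and only if $\ran(1+\lambda B)=X$ for some $\lambda>0$. In that case the equality holds for all $\lambda>0$.
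\end{thm}

The following consequence is well known, compare \cite[Lemme 2.4]{Brezis} and \cite[Section 2]{TW}.

\begin{prop}\label{prop:pert}
Let $B\subseteq X\times X$ be monotone with $\ran(1+B)$ dense in $X$. If $C\in L(X)$ and $B+C$ is monotone, then $\overline{B+C}$ is maximal monotone.
\end{prop}

\begin{proof}
The densely defined non-expansive mapping $(1+B)^{-1}$ extends continuously to $X$. Hence $\ran(1+\overline{B})=X$, and $\overline{B}$ is maximal monotone. Choose $\lambda>0$ with $\lambda\|C\|<1$. For each $f\in X$ the strict contraction $u\mapsto(1+\lambda\overline{B})^{-1}(f-\lambda Cu)$ has a fixed point $u\in X$, and then $(u,f)\in1+\lambda(\overline{B}+C)$. So Theorem~\ref{thm:Minty} applies to the monotone relation $\overline{B}+C=\overline{B+C}$.
\end{proof}

\section{The main result}

In this section we work under the assumptions of \cite[Section 3]{T20}.

\begin{hyp}\label{hyp}
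The operators $\cM,\cM',\cN\in L(X)$, the number $c>0$ and the relation $\cA\subseteq X\times X$ have the following properties.
\begin{enumerate}[(a)]
\item If $v\in V$, then $\cM v\in V$ and $\partial\cM v=\cM\partial v+\cM'v$.
\item $\Re\langle(\partial\cM+\cN)\varphi,\varphi\rangle\geq c|\varphi|^{2}$ for all $\varphi\in C_{c}^{\infty}(\R;H)$.
\item $\cA$ is maximal monotone, and $(u,v)\in\cA$ implies $(\tau_{h}u,\tau_{h}v)\in\cA$ for all $h>0$.
\end{enumerate}
\end{hyp}

Note that $\partial\cM$ is a closed operator on its domain $\{u\in X\,;\,\cM u\in V\}$, which may be larger than $V$.

\begin{thm}[{Well-posedness, \cite[Theorem 3.1]{T20}}]\label{thm:main}
Under Hypotheses~\ref{hyp},
\[
G\coloneqq\overline{\partial\cM+\cN+\cA}
\]
is $c$-maximal monotone. Consequently, every $f\in X$ admits exactly one $u\in X$ with $(u,f)\in G$, and the solution operator $G^{-1}:X\to X$ has Lipschitz constant at most $\frac{1}{c}$.
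\end{thm}

For the proof we fix a real number $\delta\geq\|\cM'\|+\|\cN\|-c$ and set
\[
S\coloneqq\partial\cM+\delta,\qquad T\coloneqq\cM\partial+\delta.
\]
Then $S$ is closed, $T\in L(V,X)$, and $S|_{V}=T+\cM'$ by (a). In particular, both sides of (b) are continuous in the norm of $V$, so (b) holds for all $\varphi\in V$. By the choice of $\delta$,
\begin{equation}
S|_{V}\text{ and }T\text{ are monotone.}\label{eq:monotone}
\end{equation}
Moreover, $T\partial^{-1}x=\cM x+\delta\partial^{-1}x$ lies in $V$ if and only if $\cM x$ does. Therefore
\begin{equation}
1+\lambda S=\partial(1+\lambda T)\partial^{-1}\quad(\lambda>0),\label{eq:similar}
\end{equation}
including equality of the domains. These two observations settle the linear case.

\begin{prop}\label{prop:linear}
The operator $S$ is maximal monotone, and $S=\overline{S|_{V}}$.
\end{prop}

\begin{proof}
Let $w\in X$ be orthogonal to $\ran(1+T)$, and write $w=\partial^{\ast}x$ with $x\in V$. By \eqref{eq:similar} and \eqref{eq:monotone},
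\[
0=\Re\langle(1+T)\partial^{-1}x,\partial^{\ast}x\rangle=\Re\langle(1+S)x,x\rangle\geq|x|^{2}.
\]
So $w=0$, and $\ran(1+T)$ is dense. By Proposition~\ref{prop:pert}, the restriction $S_{0}\coloneqq\overline{S|_{V}}=\overline{T+\cM'}$ of $S$ is maximal monotone. Thus $1+S_{0}$ is onto. Its extension $1+S$ is one-to-one, since each of the three factors in \eqref{eq:similar} is. This forces $S=S_{0}$.
\end{proof}

Next we estimate the resolvent of $T$ in both norms.

\begin{lem}\label{lem:resolvent}
Let $\lambda>0$ and $u\in V$. Then there is a unique $z\in V$ with $z+\lambda Tz=u$. The mapping $R_{\lambda}:u\mapsto z$ is non-expansive, and
\begin{equation}
|z|_{1}^{2}+|u-z|_{1}^{2}\leq|u|_{1}^{2}.\label{eq:firm}
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:linear} we may define $z\coloneqq\partial^{-1}(1+\lambda S)^{-1}\partial u$, and this is a solution by \eqref{eq:similar}. Uniqueness and non-expansiveness follow from the monotonicity of $T$. Finally, $\partial(u-z)=\lambda S\partial z$, so the monotonicity of $S$ gives
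\[
|u|_{1}^{2}-|z|_{1}^{2}-|u-z|_{1}^{2}=2\lambda\Re\langle S\partial z,\partial z\rangle\geq0.\qedhere
\]
\end{proof}

The central step is the approximate solution of the auxiliary problem $(u,f)\in1+T+\cA$.

\begin{prop}\label{prop:aux}
Let $f\in V$ and $0<\lambda<1$. Then there exist $u,w\in V$ such that
\[
\bigl(u,f+(1+T)w\bigr)\in1+T+\cA,\qquad|u|_{1}\leq|f|_{1},\qquad|w|_{1}\leq\sqrt{\lambda}\,|f|_{1}.
\]
In particular, $\ran(1+T+\cA)$ is dense in $X$.
\end{prop}

\begin{proof}
Put $r\coloneqq|f|_{1}$. By Hypotheses~\ref{hyp}~(c), the resolvent $J_{\lambda}\coloneqq(1+\lambda\cA)^{-1}$ is a non-expansive mapping on all of $X$ which commutes with $\tau_{h}$ for $h>0$. By Lemmas~\ref{lem:translation} and~\ref{lem:resolvent}, both $J_{\lambda}$ and $R_{\lambda}$ map $K_{r}$ into itself. Since $K_{r}$ is convex and contains $f$, so does
\[
\Phi(u)\coloneqq J_{\lambda}\bigl((1-\lambda)R_{\lambda}u+\lambda f\bigr).
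\]
In the norm of $X$, the set $K_{r}$ is complete and $\Phi$ has Lipschitz constant at most $1-\lambda$. Hence $\Phi$ has a fixed point $u\in K_{r}$. We set
\[
z\coloneqq R_{\lambda}u,\qquad w\coloneqq u-z=\lambda Tz.
\]
The equation $u=\Phi(u)$ says that $u+\lambda v=(1-\lambda)z+\lambda f$ for some $v$ with $(u,v)\in\cA$. Substituting $u=z+\lambda Tz$, we obtain $z+Tz+v=f$, that is,
\[
u+Tu+v=f+(1+T)w.
\]
It remains to estimate $w$. By \eqref{eq:firm}, Lemma~\ref{lem:translation} and the convexity of $|\cdot|_{1}^{2}$,
\[
|z|_{1}^{2}+|w|_{1}^{2}\leq|u|_{1}^{2}\leq|(1-\lambda)z+\lambda f|_{1}^{2}\leq(1-\lambda)|z|_{1}^{2}+\lambda|f|_{1}^{2}.
\]
Thus $|w|_{1}^{2}\leq\lambda|f|_{1}^{2}$.

As $1+T\in L(V,X)$, letting $\lambda\to0$ shows that the closure of $\ran(1+T+\cA)$ contains $V$, and hence equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $\partial\cM+\cN-c$ is monotone on $V$. It differs from $S$ by a bounded operator, so by Proposition~\ref{prop:linear} it is the closure of its restriction to $V$. It is therefore monotone on its whole domain, and so $G-c$ is monotone.

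With $B\coloneqq T+\cA$ and $C\coloneqq\cM'+\cN-\delta-c\in L(X)$ we have
\[
B+C=(\partial\cM)|_{V}+\cN+\cA-c\subseteq G-c.
\]
Hence $B$ and $B+C$ are monotone, and $\overline{B+C}$ is maximal monotone by Propositions~\ref{prop:aux} and~\ref{prop:pert}. Being contained in the closed monotone relation $G-c$, it coincides with $G-c$. The remaining assertions follow from Theorem~\ref{thm:Minty} and the identity
\[
G^{-1}(f)=\left(1+\tfrac{1}{c}(G-c)\right)^{-1}\left(\tfrac{1}{c}f\right).\qedhere
\]
\end{proof}

\begin{rem}
The results on causality and on the independence of $\rho$ in \cite[Section 4]{T20} use two by-products of the original proof. Both can be read off from the argument above.
\begin{enumerate}[(a)]
\item $C_{c}^{\infty}(\R;H)$ is a core for $\partial\cM$. This follows from Proposition~\ref{prop:linear}, because $C_{c}^{\infty}(\R;H)$ is dense in $V$ and $(\partial\cM)|_{V}\in L(V,X)$.

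\item If $\gamma\geq\|\cM'\|+\|\cN\|$ and $f\in V$, then there is $u\in V$ with $|u|_{1}\leq\frac{1}{c}|f|_{1}$ and $(u,f)\in\cM\partial+\gamma+\cA$, with no closure. Indeed, after dividing by $c$ we may assume $c=1$, and we take $\delta=\gamma-1$. Proposition~\ref{prop:aux} provides $(u_{n},f_{n})\in1+T+\cA$ with $f_{n}\to f$ in $X$ and $u_{n}\in K_{|f|_{1}}$. Since $|u_{n}-u_{m}|\leq|f_{n}-f_{m}|$, the sequence $(u_{n})_{n}$ converges in $X$ to some $u\in K_{|f|_{1}}$. The bounded sequence $(\partial u_{n})_{n}$ then converges weakly to $\partial u$, so that $Tu_{n}\rightharpoonup Tu$. For each $(x,y)\in\cA$ we may thus pass to the limit in
\[
\Re\langle u_{n}-x,f_{n}-u_{n}-Tu_{n}-y\rangle\geq0,
\]
and the maximality of $\cA$ yields $(u,f-u-Tu)\in\cA$.
\end{enumerate}
\end{rem}

\end{document}
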